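\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\WF}{\operatorname{WF}}

\title[A commutator proof for multi-velocity systems]{A commutator proof of self-adjoint cancellation and velocity recovery in multi-velocity systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ send Dirichlet data for $\partial_t^2+A$ to the state at time $T$, and let $C_K=W^*KW$. Yi described the singularities of $C_K$, showed that those linking different wave speeds disappear in the self-adjoint case, and recovered wave speeds from $C_I$. We give short proofs of these theorems based on the identity $[C_K,\partial_t^2]=W^*(A^*K-KA)W$. No subprincipal amplitude has to be computed. A new proof of collision rigidity also shows that two speeds with nowhere locally constant ratio suffice in every dimension $n\ge2$.
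\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperbolic system with several wave speeds has several families of rays. Two rays from different families may \emph{collide}, that is, reach the same point with the same spatial covector. Yi \cite{Yi} showed that inner products of waves can detect collisions, and that collisions can determine the speeds. The aim of this paper is to simplify the proofs.

Consider a system $Lu=\partial_t^2u+Au=0$ on a compact domain $\Omega\subset\mathbb R^n$. Let $u^f$ be the solution with zero initial data and Dirichlet data $f$. For a fixed $T>0$ and a smooth positive definite matrix $K(x)$, put
\[
Wf=u^f(T,\cdot),\qquad C_K=W^*KW,
\]
with adjoints taken in the unweighted $L^2$ spaces. The structure theorem \cite[Theorem 2.6]{Yi} says that, away from glancing, $C_K$ is a sum of Fourier integral operators (FIOs), and that the terms linking different speeds cancel if $A$ is $K$-self-adjoint. The recovery theorems \cite[Theorems 5.1 and 6.1]{Yi} determine wave speeds from $C_I$ for coupled wave equations and for the Lam\'e system.

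\subsection{Motivation}
For a self-adjoint system with its natural weight, $C_K$ is the connecting operator of the Boundary Control method \cite{Bla,Bel}. The controllability on which that method relies can fail when there are several speeds \cite{BL}. The usual alternative is to extract the travel times of each family and solve a rigidity problem for each metric separately \cite{Rac,HU,SUV}. This requires a hypothesis such as simplicity or a convex foliation. Yi's approach needs only non-trapping metrics and a convex boundary. Under comparable geometric assumptions, Uhlmann and Zhai \cite{UZ} have since recovered elastic speeds from nonlinear measurements.

\subsection{Leakage detection and directional collision}
The proofs in \cite{Yi} have three parts besides classical geometrical optics. Cancellation is obtained by block-diagonalizing $A$ and then showing, order by order, that the transformed weight is block diagonal too. Collisions are detected by computing subprincipal amplitudes of Gaussian beams, separately for each model, and applying stationary phase. Rigidity follows from a rank argument, which needs the gradients of the speed ratios to span $n-1$ dimensions.

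We replace the first two parts by one integration by parts:
\[
[C_K,\partial_t^2]=W^*\Theta_KW,\qquad \Theta_K:=A^*K-KA .
\]
This is Blagoveshchenskii's computation \cite{Bla}, with the failure of self-adjointness kept as an interior term. It is useful here because colliding rays have \emph{different time frequencies}. If $\Theta_K=0$, the identity forbids singularities of $C_K$ between different frequencies, which is the cancellation. If $K=I$, it expresses the leakage between polarizations through the principal symbol of $A^*-A$, so leading amplitudes are enough.

For rigidity, the ratio of two speeds generates a Hamiltonian flow that translates each cotangent fiber. A function on a fiber that is invariant under both dilations and these translations is constant. This observation replaces the rank argument.

\subsection{Overview and main results}
Section \ref{sec:normal} proves the structure theorem, Theorem \ref{thm:micro}. Its geometrical optics is classical \cite{Tay75,HU}, and we include the proofs. Sections \ref{sec:leak} and \ref{sec:rigid} treat leakage detection and collision rigidity. Sections \ref{sec:wave} and \ref{sec:lame} deduce the recovery theorems, Theorems \ref{thm:wave} and \ref{thm:lame}, under weaker hypotheses than those of \cite{Yi}. The overall strategy, the collision relation and the maps $\Phi_\alpha$ below are due to Yi, but no result of \cite{Yi} is used.

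\section{The normal operator of a general system}\label{sec:normal}

Let $\Omega$ be connected with smooth boundary, and let $A$ be an $N\times N$ classical pseudodifferential operator of order two. For the boundary problem to make sense, $A$ is understood to be differential near $\partial\Omega$. That is, it differs from a differential operator by one with kernel compactly supported in $\Omega^\circ\times\Omega^\circ$. We write $A^*$ for the formal adjoint.

The principal symbol $a_2$ is assumed smoothly diagonalizable, with eigenvalues $0<\lambda_1^2<\dots<\lambda_k^2$ of constant multiplicities $m_\alpha$. Thus the eigenspace $E_\alpha(x,\xi)$ is spanned by the columns of a smooth $N\times m_\alpha$ matrix $e_\alpha(x,\xi)$, homogeneous of degree zero. As in \cite{Yi}, we assume throughout:
\begin{itemize}
\item[\textbf{(H)}] Each $\lambda_\alpha(x,\xi)$ is the norm of $\xi$ in a non-trapping Riemannian metric $g_\alpha$ for which $\partial\Omega$ is strictly convex.
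\end{itemize}

An \emph{$\alpha$-ray} is a bicharacteristic in the sheet $\Sigma_\alpha=\{\tau^2=\lambda_\alpha^2\}$, parametrized by $t$. A boundary covector $\zeta=(t,x,\tau,\xi')$ is \emph{hyperbolic} for $\alpha$, written $\zeta\in\mathcal H_\alpha$, if it has two lifts to $\Sigma_\alpha$. It is \emph{glancing} if it has one. For $\zeta\in\mathcal H_\alpha$, exactly one lift $(t,x,\tau,\xi_\alpha)$ starts a ray that enters $\Omega$ as $t$ increases. By (H), this ray later leaves $\Omega$ transversally.

The standing assumption of \cite{Yi} at the boundary is the uniform Lopatinski condition, with the resulting well-posedness \cite{Met}. We use it only in the following two forms; for the second see \cite[Section 5]{Tay75}.
\begin{itemize}
\item[\textbf{(W)}] For smooth data vanishing for $t\le0$, the problem $Lu=F$, $u|_{\partial\Omega}=f$ has a unique smooth solution vanishing for $t\le0$, which depends continuously on the data. Moreover $W:L^2\to L^2$ is bounded.
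\item[\textbf{(L)}] Suppose that $\zeta$ has $\tau\ne0$ and is glancing for no sheet. In coordinates with $\Omega=\{x_n\ge0\}$, put $\ell(z)=a_2(x,\xi',z)-\tau^2$. Let $E_0$ be the space of values $w(0)$ of solutions of $\ell(D_{x_n})w=0$ that decay as $x_n\to+\infty$. Then
\[
\mathbb C^N=E_0+\sum_{\alpha:\,\zeta\in\mathcal H_\alpha}E_\alpha(x,\xi_\alpha).
\]
\end{itemize}

We write $\equiv$ for equality modulo operators with kernels smooth up to the boundary. A \emph{graph FIO} is an FIO associated with a local canonical graph. We use the usual calculus of these operators \cite{Dui}. A \emph{small cutoff at $\zeta$} is a matrix pseudodifferential operator of order zero on $(0,T)\times\partial\Omega$, with compactly supported kernel and with wave front set in a sufficiently small conic neighborhood of $\zeta$.

\subsection{The commutator identity}

\begin{lemma}\label{lem:comm}
For $f,g\in C_c^\infty((0,T)\times\partial\Omega)$,
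\begin{equation}\label{eq:comm}
\langle (C_K\partial_t^2-\partial_t^2C_K)f,g\rangle=\langle\Theta_KWf,Wg\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The coefficients do not depend on $t$, so $W\partial_t^2=-AW$. The left side is therefore $-\langle KAWf,Wg\rangle+\langle KWf,AWg\rangle$. Both $Wf$ and $Wg$ vanish on $\partial\Omega$, so Green's formula moves $A$ across without boundary terms.
\end{proof}

\subsection{Waves on one sheet}
We recall the basic fact of geometrical optics \cite[Chapter VIII]{Tay81}, \cite[Chapter 5]{Dui}. Let $\Lambda$ be a square matrix of pseudodifferential operators on a closed manifold, with principal symbol $\lambda I$, where $\lambda$ is a Riemannian norm. Then $e^{\mp it\Lambda}$ is an FIO with canonical relation
\[
\tau=\mp\lambda(y,\eta),\qquad (x,\xi)=\exp(\pm tH_\lambda)(y,\eta).
\]
Its restriction to a time slice is an elliptic graph FIO of order zero. So is its restriction to $\mathbb R\times(\text{a hypersurface})$, microlocally near a transversal crossing.

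\begin{lemma}\label{lem:sheet}
Let $\zeta\in\mathcal H_\alpha$ lie over a time $t_0\in(0,T)$, and suppose that its $\alpha$-ray leaves $\Omega$ at time $t_1\neq T$. There are operators $Y_\alpha,R_\alpha,F_\alpha$ of order zero such that, for every small cutoff $q$ at $\zeta$,
\begin{equation}\label{eq:sheet}
W(Y_\alpha+R_\alpha)q\equiv F_\alpha q .
\end{equation}
Here $Y_\alpha$ is pseudodifferential, with principal symbol $e_\alpha(x,\xi_\alpha)$ near $\zeta$, and:
\begin{enumerate}
\item If $t_1<T$, then $F_\alpha=0$, and $R_\alpha$ is a graph FIO taking the boundary covector at the start of an $\alpha$-ray to the one at its end.
\item If $t_1>T$, then $R_\alpha=0$, and $F_\alpha$ is a graph FIO taking a boundary covector to the position $(y,\eta)$ of its $\alpha$-ray at time $T$. Its kernel is compactly supported, with $y\in\Omega^\circ$, and its principal symbol is $e_\alpha(y,\eta)$ times an invertible matrix.
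\end{enumerate}
\end{lemma}

\begin{proof}
Place $\Omega$ in a large torus, and extend $A$, $g_\alpha$ and all symbols smoothly. We first find $B$ and $\Lambda$, with principal symbols $e_\alpha$ and $\lambda_\alpha I_{m_\alpha}$, such that $AB-B\Lambda^2$ has order $-\infty$ over $\Omega$. This is one block of Taylor's decoupling \cite{Tay75}.

For any initial choice the error has order $1$. Suppose it has order $1-j$. Adding a symbol $b$ of degree $-1-j$ to $B$, and a symbol $\nu$ of degree $-j$ to $\Lambda$, changes its leading term by
\[
(a_2-\lambda_\alpha^2)b-2\lambda_\alpha e_\alpha\nu .
\]
Since $\mathbb C^N=\operatorname{ran}(a_2-\lambda_\alpha^2)\oplus E_\alpha$, we can cancel that term. Asymptotic summation gives $B$ and $\Lambda$, and then $LBe^{\mp it\Lambda}\equiv0$ over $\Omega$.

Choose the sign so that $\mp\tau>0$ at $\zeta$. Let $J$ be a microlocal inverse of the boundary trace of $e^{\mp it\Lambda}$ at the crossing $\zeta$. On $(-\infty,T]\times\Omega$, set
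\[
G=\chi(t)Be^{\mp it\Lambda}Jq,
\]
where $\chi=1$ near $[t_0,\min(t_1,T)]$ and $\chi$ is supported in a slightly larger interval. The extended ray lies outside $\Omega$ just before $t_0$ and just after $t_1$. Hence the cutoff creates only smooth errors, and $LG\equiv0$.

The trace of $G$ is singular only where the rays cross $\partial\Omega$. The entry gives $Y_\alpha q$, and the exit, if $t_1<T$, gives $R_\alpha q$. The value of $G$ at time $T$ is $F_\alpha q$. By (W), the smooth errors change the solution by a smoothing operator, and \eqref{eq:sheet} follows.
\end{proof}

\subsection{Mode conversion}
Starting from $\zeta\in\bigcup_\alpha\mathcal H_\alpha$, follow the $\alpha$-ray for every $\alpha$ with $\zeta\in\mathcal H_\alpha$. Whenever a ray reaches $\partial\Omega$ at a time $t\le T$, project its endpoint to a boundary covector and repeat. This produces a tree of rays. Let $\mathcal C_\alpha$ be the set of $(y,\eta;\zeta)$, with $y\in\Omega^\circ$, such that an $\alpha$-ray of this tree is at $(y,\eta)$ at time $T$. The frequency $\tau$ is constant on the tree, so
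\begin{equation}\label{eq:freq}
\tau^2=\lambda_\alpha^2(y,\eta)\quad\text{on }\mathcal C_\alpha .
\end{equation}
Call $\zeta$ \emph{regular} if its tree is finite, no vertex is glancing for any sheet, and no vertex lies at time $T$. By transversality this is an open condition.

\begin{lemma}\label{lem:fio}
If $\zeta$ is regular and $q$ is a small cutoff at $\zeta$, then $Wq$ is, modulo smoothing, a finite sum of graph FIOs. Each has compactly supported kernel and graph contained in some $\mathcal C_\alpha$.
\end{lemma}

\begin{proof}
We first construct the evanescent waves, by the contour integral familiar from the Calder\'on projector \cite{See}. Use coordinates as in (L). Let $r\sim\sum_j r_j$ be the formal symbol of a right parametrix of $L$, where $r_j$ has degree $-2-j$ in $(\tau,\xi',z)$. Each $r_j$ is rational in $z$, with poles only at the characteristic roots.

Since $\zeta$ is not glancing, the real roots stay real and the non-real roots stay non-real near $\zeta$ and for small $x_n$. Choose a contour $\Gamma$ in $\{\operatorname{Im}z\ge c|\tau|\}$, $c>0$, around the roots with positive imaginary part. Let $G_0$ be the operator in $(t,x')$, depending on $x_n\geq0$, with symbol
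\[
(h_0,h_1)\in\mathbb C^{2N}\longmapsto\oint_\Gamma e^{ix_nz}\,r\,(|\tau|h_0+zh_1)\,dz,
\]
summed asymptotically. Applying $L$ replaces $r$ by $I$. The integrand is then entire, so $LG_0\equiv0$ near $\zeta$.

The operator $G_0$ is smoothing for $x_n>0$ and pseudolocal in $(t,x')$. We may therefore cut it off near the base point of $\zeta$, so that it vanishes at time $T$. Its trace $Y_0$ is pseudodifferential of order zero, and (W) gives $WY_0q_0\equiv0$ for every small cutoff $q_0$ at $\zeta$.

The range of the principal symbol of $Y_0$ contains $E_0$. Indeed, extend a decaying solution $w$ by zero to $x_n<0$. Then $\ell(D_{x_n})w$ is a combination of $\delta$ and $\delta'$, so $\hat w(z)=\ell(z)^{-1}(|\tau|h_0+zh_1)$ for some $h_0,h_1$. The poles of $\hat w$ lie in the upper half-plane, whence $2\pi w(0)=\oint_\Gamma\hat w\,dz$.

By (L), the row formed by $Y_0$ and the $Y_\alpha$ with $\zeta\in\mathcal H_\alpha$ has surjective principal symbol at $\zeta$. A microlocal right inverse gives small cutoffs with $q\equiv Y_0q_0+\sum_\alpha Y_\alpha q_\alpha$. Then \eqref{eq:sheet} yields
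\[
Wq\equiv\sum_\alpha F_\alpha q_\alpha-\sum_\alpha WR_\alpha q_\alpha .
\]
Each nonzero $R_\alpha q_\alpha$ has output microlocalized at the next vertex of the tree. That vertex is regular and has a smaller tree, so induction on the number of rays completes the proof.
\end{proof}

\subsection{Structure of the normal operator}

\begin{theorem}\label{thm:micro}
Let $Q$ be a properly supported pseudodifferential operator of order zero on $(0,T)\times\partial\Omega$ whose wave front set consists of regular covectors. Then $Q^*C_KQ$ is a locally finite sum of FIOs with canonical relations in
\[
\bigcup_{\alpha,\beta}\mathcal C_\beta^t\circ\mathcal C_\alpha .
\]
If $M$ is positive definite and $A^*M-MA\in\Psi^{-\infty}$, then $Q^*C_MQ$ is such a sum with canonical relations in $\bigcup_\alpha\mathcal C_\alpha^t\circ\mathcal C_\alpha$.
\end{theorem}

\begin{remark}
Regularity is the non-glancing hypothesis of \cite[Theorem 2.6]{Yi}, together with the requirement that no ray be on $\partial\Omega$ at time $T$. The latter is not listed in \cite{Yi}. It is implicit there, as $\mathcal C_\alpha$ lies over the interior, and the statement is false without it. Take $A=-\partial_x^2$ on $[0,1]$, $K=2-x$, $1<T<2$, and data at $x=0$. Then $Wf=f(T-x)-f(T+x-2)$. With time measured from $T-1$, the kernel of $C_K$ near the origin is
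\[
(1+|t|)\bigl(\delta(t-s)-\delta(t+s)\bigr),
\]
and its wave front set contains every direction at the origin.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:micro}]
The statement is local, so we may assume that $Q$ has compactly supported kernel. By Lemma \ref{lem:fio} and a microlocal partition of unity, $WQ$ is a finite sum of graph FIOs modulo smoothing. Expanding $Q^*C_KQ=(WQ)^*K(WQ)$ proves the first assertion.

Now suppose that $\Theta_M$ is smoothing. By \eqref{eq:comm},
\[
Q^*[C_M,\partial_t^2]Q=(WQ)^*\Theta_M(WQ)\equiv0
\]
for every such $Q$. So $[C_M,\partial_t^2]$ is microlocally smooth at every pair of regular covectors. Its kernel is $\partial_s^2-\partial_t^2$ applied to the kernel of $C_M$, where $s$ and $t$ are the input and output times. Let $\sigma$ and $\tau$ be the dual variables. Microlocal elliptic regularity gives
\[
\WF'(Q^*C_MQ)\subset\{\tau^2=\sigma^2\}.
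\]
Write $Q^*C_MQ\equiv C_=+C_{\ne}$, separating the terms with $\alpha=\beta$ from the others. By \eqref{eq:freq}, $\WF'(C_=)$ lies in $\{\tau^2=\sigma^2\}$, and hence so does $\WF'(C_{\ne})$. But \eqref{eq:freq} also shows that $\tau^2\ne\sigma^2$ on $\WF'(C_{\ne})$, because $\lambda_\alpha\ne\lambda_\beta$ for $\alpha\neq\beta$. Thus $C_{\ne}$ is smoothing.
\end{proof}

\section{Leakage detection}\label{sec:leak}

From now on $K=I$, the operator $A$ is differential, and $a_2$ is Hermitian. Then $\Theta=A^*-A$ has order one. Let $\theta$ be its symbol of degree one, and define the \emph{leakage matrix}
\[
\kappa_{\beta\alpha}(y,\eta)=e_\beta^*\,\theta\,e_\alpha .
\]

For a strictly inward covector $z$ over $\partial\Omega$, let $\ell_\alpha(z)$ be the exit time of its unit speed $g_\alpha$-geodesic. By (H), the map
\[
\varphi_\alpha(z,\ell)=\exp(\ell H_{\lambda_\alpha})z,\qquad 0<\ell<\ell_\alpha(z),
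\]
is a diffeomorphism onto $T^*\Omega^\circ\setminus0$. Yi's \emph{directional collision relation} is the graph of $\varphi_\beta^{-1}\circ\varphi_\alpha$.

Consider two systems $L,\tilde L$ as above, both satisfying (H) and (W). Call them \emph{matched} if $a_2=\tilde a_2$ over $\partial\Omega$ and $\ell_\alpha=\tilde\ell_\alpha<T$ for all $\alpha$. In that case
\[
\Phi_\alpha=\tilde\varphi_\alpha\circ\varphi_\alpha^{-1}
\]
is a diffeomorphism of $T^*\Omega^\circ\setminus0$. The collision relations for the pair $\alpha,\beta$ agree exactly when $\Phi_\alpha=\Phi_\beta$.

\begin{theorem}\label{thm:leak}
Let $L,\tilde L$ be matched, with $C_I=\tilde C_I$. If $\kappa_{\beta\alpha}(y,\eta)\ne0$, then $\Phi_\alpha(y,\eta)=\Phi_\beta(y,\eta)$. In particular, $\Phi_\alpha=\Phi_\beta$ if $\kappa_{\beta\alpha}\ne0$ on a dense set.
\end{theorem}

\begin{proof}
We first note that $\tilde W$ maps $H^1$ data, supported in a fixed compact set, boundedly to $H^1(\Omega)$. It is bounded on $L^2$ by (W). It is bounded on $H^2$ by elliptic regularity, since $\tilde A\tilde Wf=-\tilde W\partial_t^2f$ and $\tilde Wf$ vanishes on $\partial\Omega$. Interpolation gives the claim.

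For $\gamma=\alpha,\beta$, let $\zeta_\gamma$ be the boundary covector, with $\tau<0$, whose $\gamma$-ray is at $(y,\eta)$ at time $T$. For $\tilde L$, the $\gamma$-ray from $\zeta_\gamma$ is at $\Phi_\gamma(y,\eta)$ at time $T$. Neither ray has left $\Omega$ by then, so case (2) of Lemma \ref{lem:sheet} applies to both systems.

Take a scalar small cutoff $q_\gamma$, elliptic at $\zeta_\gamma$, and put $Q_\gamma=Y_\gamma q_\gamma$. The principal symbols of $Y_\gamma$ and $\tilde Y_\gamma$ have the same range. Hence $Q_\gamma=\tilde Y_\gamma\tilde q_\gamma$ modulo order $-1$, for a cutoff with $\WF(\tilde q_\gamma)\subset\WF(q_\gamma)$. Therefore
\[
WQ_\gamma\equiv F_\gamma q_\gamma,\qquad
\tilde WQ_\gamma=\tilde F_\gamma\tilde q_\gamma+Z_\gamma,
\]
with $Z_\gamma:L^2\to H^1$ bounded. Since $C_I=\tilde C_I$, Lemma \ref{lem:comm} gives
\begin{equation}\label{eq:compare}
(WQ_\beta)^*\,\Theta\,(WQ_\alpha)=(\tilde WQ_\beta)^*\,\tilde\Theta\,(\tilde WQ_\alpha).
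\end{equation}

The left side is a graph FIO of order one. Its principal symbol at $(\zeta_\beta,\zeta_\alpha)$ is $\kappa_{\beta\alpha}(y,\eta)$, up to invertible factors. So it is unbounded on $L^2$.

Suppose that $\Phi_\alpha(y,\eta)\ne\Phi_\beta(y,\eta)$. For small enough cutoffs, the canonical relations on the right do not compose, and $(\tilde F_\beta\tilde q_\beta)^*\tilde\Theta\tilde F_\alpha\tilde q_\alpha$ is smoothing. The rest of the right side is
\[
(\tilde\Theta^*Z_\beta)^*\,\tilde F_\alpha\tilde q_\alpha+(\tilde WQ_\beta)^*\,\tilde\Theta Z_\alpha ,
\]
where the integration by parts is allowed because $\tilde F_\alpha$ has output supported in the interior. Both terms are bounded on $L^2$, which contradicts \eqref{eq:compare}. The last assertion follows by continuity.
\end{proof}

\section{Directional collision rigidity}\label{sec:rigid}

Now let $\lambda_j=c_j(x)|\xi|$ and $\tilde\lambda_j=\tilde c_j(x)|\xi|$ for $j=1,\dots,k$. Both families are assumed to satisfy (H), with the same boundary values and the same exit times.

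\begin{theorem}\label{thm:rigid}
Let $n\ge2$ and $\Phi_1=\dots=\Phi_k$. Assume one of the following:
\begin{enumerate}
\item[(a)] there is no nonempty open set on which all the ratios $c_i/c_j$ are constant;
\item[(b)] $c_j=\tilde c_j$ for one index $j$.
\end{enumerate}
Then $c_j=\tilde c_j$ for every $j$.
\end{theorem}

\begin{proof}
Write $\Phi=(X,\Xi)$ for the common map. It commutes with positive dilations of the fibers. Each flow preserves its Hamiltonian, and $\lambda_j=\tilde\lambda_j$ over $\partial\Omega$. Hence, for all $j$,
\begin{equation}\label{eq:conj}
\tilde\lambda_j\circ\Phi=\lambda_j,\qquad \Phi_*H_{\lambda_j}=H_{\tilde\lambda_j}.
\end{equation}
In case (b), $\Phi$ is the identity, and \eqref{eq:conj} proves the theorem.

Assume (a). Put $r=c_i/c_j=\lambda_i/\lambda_j$, and define $\tilde r$ likewise. Since $H_r=(H_{\lambda_i}-rH_{\lambda_j})/\lambda_j$, \eqref{eq:conj} gives $\Phi_*H_r=H_{\tilde r}$. Both fields are vertical, because $r$ and $\tilde r$ depend only on $x$; explicitly, $H_r=-\nabla r\cdot\partial_\xi$. So $X(x,\cdot)$ is constant along lines in the direction $v=\nabla r(x)$. It is also homogeneous of degree zero. If $v\ne0$ and $\xi\notin\mathbb Rv$, then
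\[
X(x,\xi)=X(x,\xi+sv)=X(x,v+\xi/s)\longrightarrow X(x,v)\qquad(s\to+\infty).
\]
By (a), some ratio has $v\neq0$ at each point of a dense set. By continuity, $X=X(x)$ is independent of $\xi$ everywhere.

Fix $j$. Projecting the second identity in \eqref{eq:conj} to the base gives
\[
dX\bigl(c_j\,\xi/|\xi|\bigr)=\tilde c_j(X)\,\Xi/|\Xi| .
\]
Thus $dX$ is $m=\tilde c_j(X)/c_j$ times an orthogonal matrix. In particular $X$ extends to a Lipschitz map on $\Omega$. It sends the base point of $\varphi_j(z,\ell)$ to that of $\tilde\varphi_j(z,\ell)$, so letting $\ell\to0$ shows that it fixes $\partial\Omega$.

We finish with a standard null Lagrangian argument. The integrals of $\operatorname{tr}dX$ and $\det dX$ depend only on boundary values \cite[\S8.1.4]{Eva}, so they equal $n|\Omega|$ and $|\Omega|$. As $\det dX=\pm m^n$ has constant sign, $\int_\Omega m^n=|\Omega|$. H\"older's inequality and $n\ge2$ now give
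\[
\int_\Omega|dX-I|^2=\int_\Omega\bigl(nm^2-2\operatorname{tr}dX+n\bigr)=n\Bigl(\int_\Omega m^2-|\Omega|\Bigr)\le0 .
\]
Hence $X$ is the identity and $m=1$, that is, $\tilde c_j=c_j$.
\end{proof}

\section{The inverse problem for coupled wave equations}\label{sec:wave}

Let $c_1>\dots>c_k>0$, and consider $\partial_t^2+A$ with
\begin{equation}\label{eq:wave}
A=-\operatorname{diag}\bigl(\nabla\cdot c_j^2\nabla\bigr)-\sum_{m=1}^nA^m(x)\partial_m-V(x).
\end{equation}
Here $A^m$ and $V$ are smooth $k\times k$ matrices, not assumed known.

\begin{theorem}\label{thm:wave}
Let $n,k\ge2$. Take two systems of the form \eqref{eq:wave} that satisfy \textup{(H)} and have the same speeds on $\partial\Omega$ and the same exit times. Let $T$ exceed the length of every geodesic. Assume, for the first system, that
\[
\bigl(A^m_{ji}+\overline{A^m_{ij}}\bigr)_{m=1}^n\ne0\quad\text{on a dense subset of }\Omega\text{ for all }i\ne j,
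\]
and that the ratios $c_i/c_j$ are not all constant on any nonempty open set. If $C_I=\tilde C_I$, then $c_j=\tilde c_j$ for all $j$.
\end{theorem}

\begin{remark}
In \cite[Theorem 5.1]{Yi} it is assumed that $k(k-1)/2\ge n-1\geq1$, that the boundary jets of the speeds are known, and that the gradients $\nabla(c_i^2/c_j^2)$ span at least $n-1$ dimensions almost everywhere. These assumptions imply the corresponding ones above, so that theorem is a special case.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
The systems are matched, and $e_j$ is the $j$th coordinate vector. The second order part of $A$ is formally self-adjoint, so $\theta=\sqrt{-1}\sum_m(A^m+(A^m)^*)\xi_m$ and
\[
\kappa_{ji}(x,\xi)=\sqrt{-1}\,\sum_m\bigl(A^m_{ji}+\overline{A^m_{ij}}\bigr)(x)\,\xi_m .
\]
For $i\neq j$ this is nonzero on a dense set. Apply Theorems \ref{thm:leak} and \ref{thm:rigid}.
\end{proof}

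\section{The Lam\'e system}\label{sec:lame}

Let $n=3$, and let $\rho$, $\mu$ and $\lambda+\mu$ be smooth and positive. The Lam\'e system is $\partial_t^2+A$ with $A=\rho^{-1}\mathcal P$, where
\[
\mathcal Pu=-\nabla(\lambda\operatorname{div}u)-\operatorname{div}\bigl(\mu(\nabla u+\nabla u^t)\bigr).
\]
For the $L^2$ bound in (W) see \cite{BL}. The operator $\mathcal P$ is formally self-adjoint, with principal symbol $p=(\lambda+\mu)\xi\xi^t+\mu|\xi|^2I$. The speeds are given by $c_P^2=(\lambda+2\mu)/\rho$ and $c_S^2=\mu/\rho$, and the polarization spaces are $E_P=\mathbb C\xi$ and $E_S=\xi^\perp$. With $\omega=\xi/|\xi|$ and $v=\omega\times(1,i,0)$, the vectors $v$ and $\omega\times\bar v$ form a smooth basis of $E_S$. So $a_2$ is smoothly diagonalizable.

\begin{theorem}\label{thm:lame}
Take two Lam\'e systems that satisfy \textup{(H)} and have the same speeds on $\partial\Omega$ and the same exit times. Let $T$ exceed the length of every geodesic, and let $\nabla\rho\ne0$ on a dense set. Assume either that one of the two speeds is the same for both systems, or that $c_P/c_S$ is not constant on any nonempty open set. If $C_I=\tilde C_I$, then $c_P=\tilde c_P$ and $c_S=\tilde c_S$.
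\end{theorem}

\begin{proof}
The systems are matched, since $a_2$ depends only on the speeds. We have $\Theta=[\mathcal P,\rho^{-1}]$. With $w=\nabla(\rho^{-1})$, its symbol is
\[
\theta=-i\,w\cdot\partial_\xi p=-i\bigl[(\lambda+\mu)(w\xi^t+\xi w^t)+2\mu(w\cdot\xi)I\bigr].
\]
For real $b\perp\xi$, this gives $b^t\theta\,\xi=-i(\lambda+\mu)|\xi|^2\,w\cdot b$. Hence $\kappa_{SP}\ne0$ whenever $\nabla\rho$ is not parallel to $\xi$, which holds on a dense set. Apply Theorems \ref{thm:leak} and \ref{thm:rigid}.
\end{proof}

The first alternative contains \cite[Theorem 6.1]{Yi}. The second recovers both speeds without prior knowledge of either.

\end{document}
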